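\documentclass[preprint,aps,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks,citecolor=cyan]{hyperref}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\un}[1]{\hat{\bm{#1}}}
\begin{document}

\title{Separating local and nonlocal amplitudes at each $q^2$ in polarized
$b\to s\mu^+\mu^-$ baryonic decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions for $\Lambda_b\to\Lambda\ell^+\ell^-$ and $\Xi_b\to\Xi\ell^+\ell^-$
depend on local form factors and on nonlocal charm loop amplitudes, which can
imitate new physics. We show that, for a polarized parent baryon, the angular
distribution itself separates the amplitudes of the vector and axial-vector
lepton currents at each $q^2$. The solution is explicit and generically unique.
It has at most a twofold ambiguity, resolved by a single sign, wherever the
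transverse and longitudinal effective coefficients have different real parts, as
expected at low $q^2$. The result holds to all orders in QCD and at leading order
in QED, for any lepton mass and complex Wilson coefficients. It yields the complex
effective ratio $C_9/C_{10}$ of each transversity amplitude, an exact null
relation among observables, and the weak phase of
$(C_{10}+C_{10}')/(C_{10}-C_{10}')$, with no form factor values and no model of
the charm loop. This phase is the only function of the Wilson coefficients that a
single mode can fix in this way. We also find three linear sum rules that are free
of the charm loop and hold in any $q^2$ bin.
\end{abstract}
\maketitle

\section{Introduction}

The flavor changing neutral current transition $b\to s\ell^+\ell^-$ is loop
suppressed in the Standard Model (SM) and is therefore sensitive to new physics
(NP). The lepton universality ratios $\mathcal R_{K^{(*)}}$ now agree with the
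SM~\cite{LHCbRK}, while tensions remain in branching ratios and in angular
observables such as $P_5'$~\cite{LHCbP5}. Their interpretation depends on two kinds
of hadronic input. The first is the set of local form factors. The second is the
set of nonlocal matrix elements of four-quark operators, collectively called the
charm loop, which enter the amplitude in the same place as the coefficient
$C_9$~\cite{KMPW,Ciuchini,GRvDV}.

The baryonic modes $B_1\to B_2\ell^+\ell^-$, with $(B_1,B_2)=(\Lambda_b,\Lambda)$
or $(\Xi_b,\Xi)$, have three properties that we will use.
\begin{itemize}
\item Both baryons are stable under the strong interaction, so their local form
factors are real.
\item The weak decay of $B_2$ analyzes its spin.
\item The parent can be polarized. For $\Lambda_b$ baryons from $Z$ decays the
polarization is about $-0.45$, and about $4\times10^4$ selected
$\Lambda_b\to\Lambda\mu^+\mu^-$ decays are projected for the FCC-ee~\cite{FCC}.
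\end{itemize}
LHCb has measured the angular moments of
$\Lambda_b\to\Lambda\mu^+\mu^-$~\cite{LHCbLb} and has recently observed
$\Xi_b^-\to\Xi^-\mu^+\mu^-$~\cite{LHCbXi}. Lattice form factors exist for both
transitions~\cite{DM,FM}, but the nonlocal amplitudes are only partly
known~\cite{FG}.

The unpolarized decay has ten angular observables~\cite{Gutsche,BFvD}. Yadav,
Mohapatra and Sahoo~\cite{YMS} used this distribution to compare six NP scenarios
at low $q^2$, taking the form factors from lattice QCD and sum rules and the
four-quark contributions from perturbation theory. Blake and Kreps~\cite{BK}
derived the 34 observables of the polarized decay (see also Ref.~\cite{DasSain}).
They constructed ratios in which the form factors cancel, but these rely on the
operator product expansion (OPE) at low recoil. The FCC-ee study of Ref.~\cite{FCC}
fits Wilson coefficients to all 34 observables with hadronic input from theory.
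Altmannshofer and Roy~\cite{AR} identified a T-odd probe of the weak phase of
right-handed currents in polarized $\Lambda_b\to\Lambda\nu\bar\nu$, where there is
no charm loop.

Two ideas from $B\to K^*\ell^+\ell^-$ are also close to our work. One is to solve
for the amplitudes up to the symmetries of the angular
distribution~\cite{Egede,EPP}. The other, exploited by Das, Mandal and
Sinha~\cite{DS,MSD}, is that nonlocal effects do not enter the axial-vector lepton
current. They obtained a relation among observables that is free of hadronic input
for real amplitudes, and that requires one hadronic parameter once the amplitudes
are complex.

In this study we show that the polarized baryonic decay contains enough
information to solve for the vector and axial-vector amplitudes separately, with
arbitrary form factors and arbitrary complex nonlocal terms. No OPE and no heavy
quark or large energy expansion is used. To our knowledge this separation, the
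resulting determination of the weak phase, and the sum rules below are new. The
analysis is analytic, and we make no fit or projection of experimental errors.

Section~II sets out the amplitudes and the observables. Section~III derives the
separation and its consequences for the Wilson coefficients, and Section~IV
concludes. The angular distribution and the hadronic currents are worked out in
Appendices~\ref{A} and~\ref{B}.

\section{Theoretical Framework}

\subsection{Effective Hamiltonian}

We use the operator basis of Ref.~\cite{YMS}, with complex coefficients:
\begin{equation}
\mathcal H_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{\alpha_e}{4\pi}
\sum_{i=9,10}\big(C_i\mathcal O_i+C_i'\mathcal O_i'\big)+\mathcal H_\gamma ,
\end{equation}
where
$\mathcal O_9^{(\prime)}=(\bar s\gamma^\mu P_{L(R)}b)(\bar\ell\gamma_\mu\ell)$ and
$\mathcal O_{10}^{(\prime)}=(\bar s\gamma^\mu P_{L(R)}b)(\bar\ell\gamma_\mu\gamma_5\ell)$.
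The term $\mathcal H_\gamma$ contains all dipole and four-quark operators, in the
SM or beyond. At leading order in $\alpha_e$ these produce the lepton pair through
one photon, so they couple only to $\bar\ell\gamma_\mu\ell$.

Let $V$ and $a$ denote the amplitudes multiplying the vector and axial-vector
\emph{lepton} currents. Each has four transversity components. The label
$j=\perp,\parallel$ refers to the vector or axial-vector quark current, and $k=0,1$
to a longitudinal or transverse dilepton. With $C_i^\perp=C_i+C_i'$ and
$C_i^\parallel=C_i-C_i'$,
\begin{equation}
V_{jk}=N\big(C_9^jF_{jk}+H_{jk}\big),\qquad a_{jk}=N\,C_{10}^jF_{jk}.
\label{amp}
\end{equation}
Here $N(q^2)>0$ is a normalization and the complex functions $H_{jk}(q^2)$ collect
everything that comes from $\mathcal H_\gamma$, including resonances. For baryon
masses $m_{1,2}$ and $s_\pm=(m_1\pm m_2)^2-q^2$, Appendix~\ref{B} gives
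\begin{align}
F_{\perp1}&=\sqrt{2s_-}\,f_\perp^V, &
F_{\perp0}&=(m_1+m_2)\sqrt{s_-/q^2}\,f_0^V,\nonumber\\
F_{\parallel1}&=-\sqrt{2s_+}\,f_\perp^A, &
F_{\parallel0}&=-(m_1-m_2)\sqrt{s_+/q^2}\,f_0^A .
\label{F}
\end{align}
The usual chiral amplitudes are $R=V+a$ and $L=V-a$. We define the effective ratios
\begin{equation}
r_{jk}(q^2)=\frac{V_{jk}}{a_{jk}}=\frac{C_9^j+H_{jk}/F_{jk}}{C_{10}^j}.
\label{r}
\end{equation}

\subsection{Observables of polarized $B_1\to B_2\ell^+\ell^-$ decays}

Take $\un z$ along the $B_2$ momentum in the $B_1$ rest frame, and choose $\un x$
at random in the transverse plane. An event is described by $q^2$ and three unit
vectors:
\begin{itemize}
\item $\un u$, the direction of the $B_1$ polarization, whose signed magnitude is $P$;
\item $\un p$, the direction in the $B_2$ rest frame of the baryon from the $B_2$
decay, whose asymmetry parameter is $\alpha$;
\item $\un n$, the direction of $\ell^-$ in the dilepton rest frame.
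\end{itemize}
All rest frames are connected by boosts along $\un z$.

For $X=V,a,R,L$ we also use the helicity components
$X_{k\pm}=X_{\perp k}\pm X_{\parallel k}$, labeled by $I,J\in\{0+,0-,1+,1-\}$. The
sign in the label is the spin $d_I$ of $B_2$ along $\un z$. The spin of $B_1$ is
$b_I=d_I$ for $k=0$ and $b_I=-d_I$ for $k=1$. The associated vectors are
$\bm e_{0\pm}=\un z$ and $\bm e_{1\pm}=\pm(\un x\mp i\un y)/\sqrt2$. Introduce the
Hermitian $4\times4$ matrices
\begin{equation}
S=VV^\dagger+aa^\dagger,\qquad D=Va^\dagger+aV^\dagger,
\end{equation}
which satisfy
\begin{equation}
S+D=RR^\dagger,\qquad S-D=LL^\dagger .
\label{SD}
\end{equation}
Let $\langle\cdots\rangle$ be the uniform average over $\un u,\un p,\un n$. The
distribution $W$, normalized to $\langle W\rangle=d\Gamma/dq^2$, is
\begin{align}
W&=\sum_{I,J}(1+\alpha\,\bm\sigma\!\cdot\!\un p)_{d_Jd_I}\,
(1+P\,\bm\sigma\!\cdot\!\un u)_{b_Ib_J}\,\mathcal K_{IJ}(\un n),\label{W}\\
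\mathcal K_{IJ}&=(\bm e_I\!\cdot\!\bm e_J^*)\,U_{IJ}
-\beta^2(\un n\!\cdot\!\bm e_I)(\un n\!\cdot\!\bm e_J^*)\,S_{IJ}
+i\beta\,\un n\!\cdot\!(\bm e_I\times\bm e_J^*)\,D_{IJ}.\label{K}
\end{align}
Here $\beta^2=1-4m_\ell^2/q^2$ and
$U=VV^\dagger+\beta^2aa^\dagger+(1-\beta^2)tt^\dagger$, where $t$ is the timelike
amplitude and has only $0\pm$ components. This is the distribution of
Ref.~\cite{BK} in matrix form, and it is derived in Appendix~\ref{A}.

Because both baryon spins are analyzed, each pair $(I,J)$ can be projected out by
the method of moments~\cite{MoM}. With
\begin{equation}
w_{IJ}=\tfrac14\Big(1+\frac3\alpha\,\bm\sigma\!\cdot\!\un p\Big)_{d_Id_J}
\Big(1+\frac3P\,\bm\sigma\!\cdot\!\un u\Big)_{b_Jb_I},
\end{equation}
one obtains the following observables.
\begin{itemize}
\item The lepton quadrupole moments give all 16 real parameters of $S$:
\begin{equation}
S_{IJ}=-\frac{1}{\beta^2c_{IJ}}\Big\langle w_{IJ}\Big[(\un n\!\cdot\!\bm e_I^*)
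(\un n\!\cdot\!\bm e_J)-\tfrac13\,\bm e_I^*\!\cdot\!\bm e_J\Big]W\Big\rangle .
\label{Smom}
\end{equation}
The constant $c_{IJ}$ is $4/45$ for two longitudinal labels, $1/15$ for one
longitudinal and one transverse label, $1/45$ for equal transverse labels, and
$2/15$ for unequal ones.
\item The lepton dipole moments give ten real parameters of $D$, namely
$D_{1+,1+}$, $D_{1-,1-}$ and the four complex entries $D_{1s,0s'}$ with $s,s'=\pm$:
\begin{equation}
D_{IJ}=-\frac{3i}{\beta}\big\langle w_{IJ}\;\un n\!\cdot\!(\bm e_I^*\times\bm e_J)\,W\big\rangle .
\label{Dmom}
\end{equation}
We call these the measured entries of $D$. The others drop out of Eq.~(\ref{K}).
\end{itemize}
These 26 moments are exact in the lepton mass. For $m_\ell=0$ one has $U=S$, and
they are the entire content of the distribution.

\subsection{Inputs}

The derivations use no numerical hadronic input. We assume the following.
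\begin{enumerate}
\item The amplitudes have the form (\ref{amp}). Thus QED corrections, and scalar
and tensor semileptonic operators, are neglected.
\item The $F_{jk}$ are real. This follows from time reversal invariance of QCD,
since both baryons are stable in QCD and $q^2$ lies below all $b\bar s$ states.
\item $P$ and $\alpha$ are known and nonzero. The decays $\Lambda\to p\pi^-$ and
$\Xi^-\to\Lambda\pi^-$ have $\alpha\simeq0.75$ and $-0.39$~\cite{PDG}.
\item $4m_\ell^2<q^2<(m_1-m_2)^2$, and the four $a_{jk}$ are nonzero.
\end{enumerate}
By ``arbitrary hadronic input'' we mean arbitrary real $F_{jk}$ and complex
$H_{jk}$. Baryon and antibaryon samples are to be analyzed separately. We omit the
$\Sigma_b$ mode of Ref.~\cite{YMS}, because $\Sigma_b$ decays strongly to
$\Lambda_b\pi$.

\section{New physics sensitivity}

\subsection{Separation of the vector and axial-vector amplitudes}

The 26 moments do not change if $R$ and $L$ are rephased independently, and such a
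rephasing mixes $V$ with $a$. What removes this freedom is that $a_{j1}$ and
$a_{j0}$ contain the same Wilson coefficient, so that
\begin{equation}
n_j\equiv a_{j1}a_{j0}^*=N^2|C_{10}^j|^2F_{j1}F_{j0}\quad\text{is real}.
\label{real}
\end{equation}
The outcome is controlled by the two complex numbers
\begin{equation}
\eta_j=\RE(r_{j0}-r_{j1})+i\IM(r_{j1}r_{j0}^*).
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{At fixed $q^2$ the 26 moments determine
$RR^\dagger$ and $LL^\dagger$. Let $\tilde R$ and $\tilde L$ be any vectors with
these outer products, and define, in the transversity basis, the measured
quantities}
\begin{equation}
h_j=2\IM S_{j1,j0},\qquad
\omega_j=\tilde R_{j1}\tilde L_{j0}^*-\tilde L_{j1}^*\tilde R_{j0}.
\end{equation}
\emph{Up to a common phase, the amplitudes of the form (\ref{amp}) that reproduce
the moments are}
\begin{equation}
V=\tfrac12(z\tilde R+\tilde L),\qquad a=\tfrac12(z\tilde R-\tilde L),
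\label{Va}
\end{equation}
\emph{where $z$ is a phase satisfying}
\begin{equation}
\IM(z\,\omega_j)=h_j,\qquad j=\perp,\parallel .
\label{zeq}
\end{equation}
\begin{itemize}
\item[(a)] \emph{If $\IM(\eta_\perp\eta_\parallel^*)\neq0$, the solution is unique:}
\begin{equation}
z=\frac{h_\perp\omega_\parallel^*-h_\parallel\omega_\perp^*}
{\IM(\omega_\perp\omega_\parallel^*)} .
\label{zA}
\end{equation}
\item[(b)] \emph{If $\eta_j\neq0$ for at least one $j$, there are at most two
solutions, contained in}
\begin{equation}
z=\frac{ih_j\pm\sqrt{|\omega_j|^2-h_j^2}}{\omega_j}.
\label{zB}
\end{equation}
\emph{The true one has the sign of $F_{j1}F_{j0}\RE(r_{j0}-r_{j1})$, and the two
coincide if this quantity vanishes. If they differ and $\RE r_{j0}\ne0$, the false
one multiplies $F_{j1}/F_{j0}$ by $\kappa_j=\RE r_{j1}/\RE r_{j0}$.}
\item[(c)] \emph{If $\eta_\perp=\eta_\parallel=0$, every phase $z$ is a solution.}
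\end{itemize}

The proof has three steps.

\medskip\noindent\emph{Step 1: the unmeasured entries of $D$.} The matrix $S$ has
rank one or two. If the rank is one, $V$ is proportional to $a$. Then $D$ is a
multiple of $S$, and the multiple is read from a transverse diagonal entry with
$S_{II}\neq0$.

If the rank is two, write $S=GG^\dagger$ with a $4\times2$ matrix $G$. By
Eq.~(\ref{SD}), the matrix with columns $R/\sqrt2$ and $L/\sqrt2$ is another such
factor, so it equals $GQ$ for a unitary $2\times2$ matrix $Q$. Hence
\begin{equation}
D=GYG^\dagger,\qquad Y=Q\sigma_zQ^\dagger .
\end{equation}
The measured entries of $D$ are ten linear equations for the three real parameters
of the traceless Hermitian matrix $Y$. We show that their solution is unique.

Let $g_I$ be the rows of $G$ in the helicity basis. Suppose that a nonzero
traceless Hermitian $Z$ obeys $g_IZg_J^\dagger=0$ for all measured $(I,J)$. Since
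$S_{II}\ge|a_I|^2$, there is a transverse label $T$ with $g_T\ne0$, and at least one
longitudinal row is nonzero. As $Z$ is invertible, the rows $g$ with
$g_TZg^\dagger=0$ form a one-dimensional space. It is spanned by $g_T$, because
$(T,T)$ is measured. The entries $(T,0\pm)$ then force both longitudinal rows to be
multiples of $g_T$. Pairing the other transverse row with a nonzero longitudinal
row shows that it too is a multiple of $g_T$. So $G$ has rank one, a contradiction.

Thus $D$ is fully determined, and Eq.~(\ref{SD}) gives $RR^\dagger$ and
$LL^\dagger$. The vectors $R$ and $L$ are each known up to a phase, which is
Eq.~(\ref{Va}) with $|z|=1$.

\medskip\noindent\emph{Step 2: the condition on $z$.} From Eq.~(\ref{Va}),
\begin{equation}
4\,a_{j1}a_{j0}^*=2S_{j1,j0}-z\tilde R_{j1}\tilde L_{j0}^*-z^*\tilde L_{j1}\tilde R_{j0}^* .
\end{equation}
The imaginary part of the right side is $h_j-\IM(z\omega_j)$, so Eq.~(\ref{real})
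is equivalent to Eq.~(\ref{zeq}). Conversely, if Eq.~(\ref{zeq}) holds, $a_{j1}$ and
$a_{j0}$ are real multiples of one complex number. They can then be written as in
Eq.~(\ref{amp}), and $V$ is matched by a choice of $H_{jk}$.

\medskip\noindent\emph{Step 3: the solutions.} Let $z_*$ be the value that gives the
true amplitudes. Inserting $R_{jk}=(r_{jk}+1)a_{jk}$ and $L_{jk}=(r_{jk}-1)a_{jk}$,
\begin{equation}
z_*\omega_j=n_j\big[(r_{j1}+1)(r_{j0}^*-1)-(r_{j1}^*-1)(r_{j0}+1)\big]=2n_j\eta_j .
\label{key}
\end{equation}
If both $\eta_j$ vanish, then $\omega_j=h_j=0$, which proves (c).

For any complex $v_1,v_2$ one has $v_2^*\IM v_1-v_1^*\IM v_2=\IM(v_1v_2^*)$.
Applied to $z\omega_\perp$ and $z\omega_\parallel$, this shows that every solution
satisfies
\begin{equation}
z\,\IM(\omega_\perp\omega_\parallel^*)=h_\perp\omega_\parallel^*-h_\parallel\omega_\perp^* .
\label{cramer}
\end{equation}
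By Eq.~(\ref{key}),
$\IM(\omega_\perp\omega_\parallel^*)=4n_\perp n_\parallel\IM(\eta_\perp\eta_\parallel^*)$,
which proves (a).

If $\eta_j\ne0$, the number $z\omega_j$ has known modulus and known imaginary part.
This gives Eq.~(\ref{zB}), and the real part of Eq.~(\ref{key}) fixes the true sign.
Write the other root as $z=z_*e^{2i\psi}$ with $\sin\psi\ne0$. Up to a common phase
it gives $a'_{jk}=a_{jk}(\cos\psi+i\,r_{jk}\sin\psi)$. It also obeys
Eq.~(\ref{real}), so
\begin{equation}
\cos\psi+i\,r_{j1}\sin\psi=\kappa_j\,(\cos\psi+i\,r_{j0}\sin\psi)
\end{equation}
with $\kappa_j$ real. The imaginary part reads $\RE r_{j1}=\kappa_j\RE r_{j0}$,
which completes (b). \hfill$\square$

\subsection{Results and Discussion}

Once $z$ is fixed by (a), or by the sign in (b), the vectors $V$ and $a$ are
observables. We collect the consequences.

\begin{itemize}
\item \textbf{Effective coefficients.} The four complex functions $r_{jk}(q^2)$ are
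measured without form factors, without $|V_{tb}V_{ts}^*|$ and without an absolute
rate. For real $C_9^{(\prime)}$ and $C_{10}^{(\prime)}$, $\IM r_{jk}$ is the
absorptive part of $H_{jk}$ in units of $C_{10}^jF_{jk}$. The quantities
$a_{j1}/a_{j0}$ measure $f_\perp^V/f_0^V$ and $f_\perp^A/f_0^A$. They can be compared
with lattice QCD~\cite{DM,FM} whatever the charm loop and the Wilson coefficients
may be.

\item \textbf{Weak phase.} Let $\zeta=C_{10}^\perp/C_{10}^\parallel$ and
$\varphi=\arg\zeta$. Since the $F_{jk}$ are real, for either $k$,
\begin{equation}
\tan\varphi=\frac{2\IM(C_{10}'C_{10}^*)}{|C_{10}|^2-|C_{10}'|^2}
=\frac{\IM(a_{\perp k}a_{\parallel k}^*)}{\RE(a_{\perp k}a_{\parallel k}^*)} .
\label{phi}
\end{equation}
An ordinary T-odd moment such as $\IM S_{\perp k,\parallel k}$ also contains
$\IM(V_{\perp k}V_{\parallel k}^*)$, which strong phases can generate in the SM.
Equation~(\ref{phi}) has no such term. It detects CP violation from baryon decays
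alone, and it must give the same value at every $q^2$ and for $\Lambda_b$ and
$\Xi_b$.

\item \textbf{Optimality.} With arbitrary hadronic input, $\varphi$ modulo $\pi$ is
the only function of the Wilson coefficients that one mode can determine. Indeed,
let a second set $\bar C$ have the same $\varphi$ modulo $\pi$, so that
$\bar C_{10}^j=e^{i\gamma}\lambda_jC_{10}^j$ with real $\lambda_j\ne0$. Divide all
form factors of sector $j$, including the timelike one, by $\lambda_j$, and take
$\bar H_{jk}=e^{i\gamma}V_{jk}/N-\bar C_9^jF_{jk}/\lambda_j$. Then $V$, $a$ and $t$
change only by the factor $e^{i\gamma}$, and $W$ is unchanged. In particular, a
shift of $C_9$ cannot be told apart from a term in $H_{jk}$ proportional to
$F_{jk}$.

\item \textbf{Null relation.} The modulus of Eq.~(\ref{cramer}) gives
\begin{equation}
|h_\perp\omega_\parallel-h_\parallel\omega_\perp|
=|\IM(\omega_\perp\omega_\parallel^*)| .
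\label{null}
\end{equation}
This involves observables only and holds for all Wilson coefficients and all
hadronic input. It is not an identity for general chiral amplitudes. For example,
$\tilde L_{jk}=1$, $\tilde R_{\perp1}=1$, $\tilde R_{\parallel1}=i$ and
$\tilde R_{j0}=0$ give $0$ on the left and $1$ on the right. When its right side is
nonzero, it is also sufficient for a pair $(\tilde R,\tilde L)$ to arise from
Eq.~(\ref{amp}), since Eq.~(\ref{zA}) then has unit modulus and solves
Eq.~(\ref{zeq}). A violation would signal a failure of our assumptions, for instance
a nonlocal contribution to the axial-vector lepton current.

\item \textbf{Need for polarization.} Up to a common phase, $(V,a)$ has 13 real
parameters: eight in $V$, four real amplitudes in $a$, and $\varphi$. The ten
unpolarized observables cannot determine them, even locally.
\end{itemize}

It remains to see which case of Result~1 applies in practice. The following is only
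an estimate and is not used in any proof. Keep the dipole term in $H_{jk}$, set the
ratios of tensor to vector form factors to one, and neglect $m_2$. The SM
amplitudes~\cite{BFvD} then give
\begin{equation}
r_{j1}-r_{j0}\simeq\frac{2m_bC_7}{C_{10}}\Big(\frac{m_1}{q^2}-\frac1{m_1}\Big)
\simeq\frac{3.95~{\rm GeV}^2}{q^2}-0.125
\end{equation}
for $m_b=4.8$~GeV, $m_1=5.62$~GeV, $C_7=-0.30$ and $C_{10}=-4.1$. The difference
falls from $3.8$ to $0.5$ across $q^2\in[1,6]~{\rm GeV}^2$. The photon pole
therefore keeps the roots of Eq.~(\ref{zB}) apart throughout the region studied in
Ref.~\cite{YMS}.

In the same approximation $\eta_\perp=\eta_\parallel$, so Eq.~(\ref{zA}) is poorly
conditioned near the SM. One should use Eq.~(\ref{zB}), with the minus sign for
positive form factors. This sign is the only theoretical information needed. It can
be cross-checked, because for $C_9=4.2$ the factor $\kappa_j$ runs from about $-3$
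to $0.4$ over the same interval. Rough knowledge of $f_\perp/f_0$ then rejects the
false root. The data also provide a check in principle, since
$S_{II}-U_{II}=(4m_\ell^2/q^2)|a_I|^2$ for $I=1\pm$, but this is small for muons.

At low recoil the leading OPE gives $r_{j1}=r_{j0}\equiv r_j$, which is case (c). The
ratios $F_{j1}/F_{j0}$ and $2\RE r_j/(1+|r_j|^2)=D_{jk,jk}/S_{jk,jk}$ remain
independent of $z$. These are the combinations isolated in Eqs.~(28) and (29) of
Ref.~\cite{BK}. Result~1 thus complements that work, and applies where the
universality it relies on fails.

Result~1 is a statement at fixed $q^2$, so it calls for narrow bins or an unbinned
analysis. For smooth amplitudes, averaging over a bin changes the moments from
their central values at second order in the bin width.

\subsection{Sensitivity to Individual Wilson Coefficients}

The optimality argument shows that further information on the Wilson coefficients
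needs further input. We consider two sources: ratios of local form factors, and the
electron mode.

\subsubsection{Sum rules for $C_{10}'/C_{10}$}

With $\xi_k=-F_{\perp k}/F_{\parallel k}$, Result~1 gives
$\zeta=-a_{\perp k}/(\xi_ka_{\parallel k})$. A single ratio $f^V/f^A$ therefore fixes
the complex number $C_{10}'/C_{10}=(\zeta-1)/(\zeta+1)$. There are also constraints
that are linear in the data and need no reconstruction. Assume $\zeta\xi_k\neq-1$ and
define
\begin{equation}
\epsilon_k=\frac{a_{k+}}{a_{k-}}=\frac{\zeta\xi_k-1}{\zeta\xi_k+1},\qquad
\tau=\frac{a_{1+}}{a_{0-}}=\frac{F_{\parallel1}}{F_{\parallel0}}\,
\frac{\zeta\xi_1-1}{\zeta\xi_0+1}.
\end{equation}
These depend only on $\zeta$, kinematics and ratios of local form factors.

\medskip\noindent\textbf{Result 2.} \emph{For arbitrary $V$, and hence for any
$C_7^{(\prime)}$, $C_9^{(\prime)}$ and charm loop,}
\begin{align}
\Sigma_1&\equiv D_{1+,0+}-\epsilon_1D_{1-,0+}-\epsilon_0^*D_{1+,0-}
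+\epsilon_1\epsilon_0^*D_{1-,0-}=0,\label{sr1}\\
\Sigma_2&\equiv D_{1+,1+}-|\epsilon_1|^2D_{1-,1-}
-2\RE\big[\tau^*(D_{1+,0-}-\epsilon_1D_{1-,0-})\big]=0 .\label{sr2}
\end{align}
\emph{If all four $a_I$ are nonzero, $\RE\Sigma_1$, $\IM\Sigma_1$ and $\Sigma_2$ span
all linear combinations of the 26 moments that are independent of $V$. No nonzero
combination of this kind can be measured when $P=0$.}

\medskip
To prove the sum rules, put $\Delta=V_{1+}-\epsilon_1V_{1-}$. Since
$a_{1+}=\epsilon_1a_{1-}$,
\begin{equation}
D_{1+,0s}-\epsilon_1D_{1-,0s}=\Delta\,a_{0s}^*,\qquad
D_{1+,1+}-|\epsilon_1|^2D_{1-,1-}=2\RE(\Delta\,a_{1+}^*).
\end{equation}
Equation~(\ref{sr1}) follows from $a_{0+}=\epsilon_0a_{0-}$, and Eq.~(\ref{sr2}) from
$a_{1+}=\tau a_{0-}$. The three real relations are independent, because $D_{1+,0+}$
and $D_{1+,1+}$ each occur in only one equation.

For completeness, note that a combination independent of $V$ cannot contain $S$,
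since the matrices $VV^\dagger$ span all Hermitian matrices. The measured entries of
$D$ define a real linear map from $V\in\mathbb R^8$ to $\mathbb R^{10}$. With
$\rho_I=V_I/a_I$, its kernel is given by $\RE\rho_{1s}=0$ and
$\rho_{1s}+\rho_{0s'}^*=0$ for all $s,s'$. So all $\rho_I$ equal one imaginary
number, and the kernel has dimension one. The image has dimension seven, which leaves
exactly three relations.

For $P=0$ only terms with $b_I=b_J$ survive in Eq.~(\ref{W}). The dipole moments
reduce to $D_{1+,1+}$, $D_{1-,1-}$ and $D_{1+,0-}+D_{0+,1-}$. These take arbitrary
values as $V_{1+}$, $V_{1-}$ and $V_{0-}$ vary, so no relation remains.
\hfill$\square$

\medskip
By Eq.~(\ref{Dmom}), the integral of each sum rule against any function of $q^2$ is
a single weighted sum over events. The sum rules are therefore exact for bins of any
width. With $\zeta=1$ they test $C_{10}'=0$. Their limitation is sensitivity. If
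trial values $\hat\epsilon_k$ are used in place of the true ones, then
\begin{equation}
\Sigma_1=(V_{1+}-\hat\epsilon_1V_{1-})(a_{0+}-\hat\epsilon_0a_{0-})^*
+(a_{1+}-\hat\epsilon_1a_{1-})(V_{0+}-\hat\epsilon_0V_{0-})^* .
\end{equation}
This is of second order when $V$ and $a$ both have nearly the assumed helicity
structure. The determination of $\zeta$ from Result~1 responds at first order.

\subsubsection{Muon-specific scenarios}

The functions $F_{jk}$ and $H_{jk}$ are the same for electrons and muons, a fact
already used in mesonic tests of lepton universality~\cite{CDMV,MSS}. Apply Result~1
to both flavors at the same $q^2$, with $r_{j1}\ne r_{j0}$. Eliminating
$H_{jk}/F_{jk}$ from Eq.~(\ref{r}) gives
\begin{equation}
x_j\equiv\frac{C_{10}^{j,\mu}}{C_{10}^{j,e}}
=\frac{r_{j1}^e-r_{j0}^e}{r_{j1}^\mu-r_{j0}^\mu},\qquad
y_j\equiv\frac{C_9^{j,\mu}-C_9^{j,e}}{C_{10}^{j,e}}=x_j\,r_{j0}^\mu-r_{j0}^e .
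\label{xy}
\end{equation}
If the electron couplings are SM-like, as in Ref.~\cite{YMS}, these four complex
observables determine $C_9^{\rm NP}$, $C_9'$, $C_{10}^{\rm NP}$ and $C_{10}'$
individually. Table~\ref{tab} lists their values at the six best-fit points of that
reference. Unlike branching ratios, asymmetries and the ratio $\mathcal R_{B_2}$
itself in the presence of NP, these entries do not depend on $q^2$, on the baryon, or
on any hadronic parameter.

\begin{table}[htb]
\caption{The quantities $\zeta$, $x_j$ and $y_j$ at the best-fit points of
Ref.~\cite{YMS}, for $C_{10}^{\rm SM}=-4.1$. All six points have $\varphi=0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Scenario & $(C_9^{\rm NP},C_9',C_{10}^{\rm NP},C_{10}')$ & $\zeta$ &
$x_\perp$ & $x_\parallel$ & $y_\perp$ & $y_\parallel$\\ \hline
SM  & $(0,0,0,0)$                & 1     & 1     & 1     & 0     & 0\\
S-A & $(-0.46,0,0,0)$            & 1     & 1     & 1     & 0.112 & 0.112\\
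S-B & $(-0.19,0,0.19,0)$         & 1     & 0.954 & 0.954 & 0.046 & 0.046\\
S-C & $(-0.40,0,0.10,0)$         & 1     & 0.976 & 0.976 & 0.098 & 0.098\\
S-D & $(-0.49,0,0,-0.17)$        & 1.087 & 1.041 & 0.959 & 0.120 & 0.120\\
S-E & $(-0.22,-0.22,0.15,-0.15)$ & 1.079 & 1     & 0.927 & 0.107 & 0\\
S-F & $(-0.17,-0.09,0.17,-0.09)$ & 1.047 & 0.980 & 0.937 & 0.063 & 0.020\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Summary and Conclusion}

We have shown that the angular distribution of polarized
$\Lambda_b\to\Lambda\ell^+\ell^-$ and $\Xi_b\to\Xi\ell^+\ell^-$ separates the
amplitude that contains the charm loop from the one that does not, at each $q^2$ and
in closed form. We have also identified when the solution is unique, twofold or
degenerate. The effective ratios $r_{jk}(q^2)$, including their absorptive parts,
thereby become measurable, as do two ratios of form factors and the weak phase
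$\varphi$. No other function of the Wilson coefficients can be obtained from one mode
without hadronic input. One further form factor ratio gives $C_{10}'/C_{10}$, and a
comparison with electrons gives all four muon-specific coefficients. The moments also
satisfy the null relation (\ref{null}) and the three sum rules (\ref{sr1}) and
(\ref{sr2}).

The method does not distinguish a lepton universal shift of $C_9$ from a nonlocal
term of identical shape. It requires a polarized sample, which a $Z$ factory provides
and inclusive production at the LHC does not. Its statistical reach, in particular
for the few percent effects in Table~\ref{tab}, and the size of QED corrections
remain to be studied.

\appendix

\section{The angular distribution and its moments}\label{A}

In the dilepton rest frame the hadronic current has a spatial part $\bm M$, which is
a matrix in the baryon spins. Rotational invariance about $\un z$ allows four
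structures:
\begin{equation}
\bm M(X)=(X_{\perp0}+X_{\parallel0}\sigma_z)\,\un z
+\frac{X_{\perp1}\sigma_z+X_{\parallel1}}{\sqrt2}\,\bm\sigma_T
=\sum_IX_I\,\bm e_I\,|d_I\rangle\langle b_I| ,
\label{M}
\end{equation}
where $\bm\sigma_T=\sigma_x\un x+\sigma_y\un y$. This form therefore covers the
nonlocal terms as well. The time component does not couple to the conserved vector
lepton current. For the axial-vector current it is diagonal in the spins, with
entries $t_{0\pm}$.

Summing over lepton spins, with $m,n$ spatial indices, gives the tensors
\begin{gather}
\mathcal L_{VV}^{mn}=2q^2(\delta^{mn}-\beta^2\hat n^m\hat n^n),\qquad
\mathcal L_{aa}^{mn}=2q^2\beta^2(\delta^{mn}-\hat n^m\hat n^n),\nonumber\\
\mathcal L_{Va}^{mn}=\mathcal L_{aV}^{mn}=2iq^2\beta\,\varepsilon^{mnl}\hat n^l,\qquad
\mathcal L_{aa}^{00}=2q^2(1-\beta^2).
\end{gather}
All mixed time and space components vanish. The rate is proportional to
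\begin{equation}
\sum_{X,X'=V,a}\mathcal L_{XX'}^{mn}\,{\rm Tr}\big[(1+\alpha\,\bm\sigma\!\cdot\!\un p)\,
M^m(X)\,(1+P\,\bm\sigma\!\cdot\!\un u)\,M^n(X')^\dagger\big]
\end{equation}
plus the corresponding timelike term. Inserting Eq.~(\ref{M}) and absorbing common
factors into $N$ gives Eqs.~(\ref{W}) and (\ref{K}). Only $I=J=1\pm$ contributes to
the terms linear in $\hat n_z$ that have no azimuthal dependence, and it carries the
factor $(1\pm\alpha\hat p_z)(1\mp P\hat u_z)$. This reproduces the known relations
$K_{16}=-\alpha PK_3$ and $\alpha K_{13}=-PK_6$~\cite{FCC}.

To invert the distribution we use $\langle\hat p^m\hat p^n\rangle=\delta^{mn}/3$ and
the completeness of the Pauli matrices:
\begin{equation}
\Big\langle\tfrac12\Big(1+\frac3\alpha\,\bm\sigma\!\cdot\!\un p\Big)_{ab}
(1+\alpha\,\bm\sigma\!\cdot\!\un p)_{cd}\Big\rangle
=\tfrac12(\delta_{ab}\delta_{cd}+\bm\sigma_{ab}\!\cdot\!\bm\sigma_{cd})
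=\delta_{ad}\delta_{bc}.
\end{equation}
The same identity holds for $\un u$. The pair $(d_I,b_I)$ identifies $I$, so the
average of $w_{IJ}W$ over $\un p$ and $\un u$ is $\mathcal K_{IJ}$.

The bracket in Eq.~(\ref{Smom}) is even in $\un n$ and has zero average, so it
selects the $S$ term. Using
$\langle\hat n^k\hat n^l\hat n^m\hat n^n\rangle
=(\delta^{kl}\delta^{mn}+\delta^{km}\delta^{ln}+\delta^{kn}\delta^{lm})/15$, one finds
\begin{equation}
c_{IJ}=\frac{1+|\bm e_I\!\cdot\!\bm e_J|^2}{15}-\frac{2\,|\bm e_I\!\cdot\!\bm e_J^*|^2}{45}.
\end{equation}
The weight in Eq.~(\ref{Dmom}) is odd in $\un n$ and selects the $D$ term. The vector
$\bm e_I\times\bm e_J^*$ has unit norm for the measured entries and vanishes for the
others, which proves Eq.~(\ref{Dmom}).

\section{Form factors of the $B_1\to B_2\ell^+\ell^-$ modes}\label{B}

Let $p_1,p_2$ be the baryon momenta and $\Pi=p_1+p_2-(m_1^2-m_2^2)\,q/q^2$. The
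helicity form factors are defined by~\cite{FY,BFvD}
\begin{align}
J_V^\mu&=\bar u_2\Big[f_t^V(m_1-m_2)\frac{q^\mu}{q^2}+f_0^V\frac{m_1+m_2}{s_+}\Pi^\mu
+f_\perp^V\Big(\gamma^\mu-\frac{2(m_2p_1+m_1p_2)^\mu}{s_+}\Big)\Big]u_1,\nonumber\\
J_A^\mu&=-\bar u_2\gamma_5\Big[f_t^A(m_1+m_2)\frac{q^\mu}{q^2}+f_0^A\frac{m_1-m_2}{s_-}\Pi^\mu
+f_\perp^A\Big(\gamma^\mu+\frac{2(m_2p_1-m_1p_2)^\mu}{s_-}\Big)\Big]u_1,
\end{align}
where $J_V^\mu$ and $J_A^\mu$ are the matrix elements of $\bar s\gamma^\mu b$ and
$\bar s\gamma^\mu\gamma_5b$. By the Dirac equation the $f_\perp$ terms are orthogonal
to $p_1$ and $p_2$, so they are purely transverse. In the dilepton rest frame
$\Pi=(0,\sqrt{s_+s_-/q^2}\,\un z)$.

The spinor bilinears needed are invariant under boosts along $\un z$. In the $B_1$
rest frame, where $2m_1(E_2\pm m_2)=s_\pm$, they are the spin matrices
\begin{equation}
\bar u_2u_1=\sqrt{s_+},\quad \bar u_2\gamma_5u_1=-\sqrt{s_-}\,\sigma_z,\quad
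\bar u_2\bm\gamma_Tu_1=\sqrt{s_-}\,\sigma_z\bm\sigma_T,\quad
\bar u_2\bm\gamma_T\gamma_5u_1=\sqrt{s_+}\,\bm\sigma_T .
\end{equation}
The spatial currents in the dilepton rest frame are therefore
\begin{align}
\bm J_V&=f_0^V(m_1+m_2)\sqrt{s_-/q^2}\;\un z+f_\perp^V\sqrt{s_-}\,\sigma_z\bm\sigma_T,\nonumber\\
\bm J_A&=f_0^A(m_1-m_2)\sqrt{s_+/q^2}\;\sigma_z\un z+f_\perp^A\sqrt{s_+}\,\bm\sigma_T .
\end{align}
The operators $\mathcal O_i$ and $\mathcal O_i'$ contribute in the combination
$\frac12(C_i^\perp\bm J_V-C_i^\parallel\bm J_A)$. Comparison with Eq.~(\ref{M}) gives
Eqs.~(\ref{amp}) and (\ref{F}). Our $k=1$ amplitudes differ from those of
Ref.~\cite{YMS} by an overall sign convention.

\end{document}
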